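\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\Wb}{\overline W}
\newcommand{\wt}{\widetilde}

\title[Smallest quotients of Artin groups]{Smallest quotients of spherical and affine Artin groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

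\begin{document}

\begin{abstract}
We give a short proof of the recent determination of the smallest non-abelian quotients of the irreducible spherical and affine Artin groups. It needs no list of finite simple groups, no character table and no computer. A single counting argument treats the braid groups and the types $E_6$, $E_7$, $E_8$ together. We also recover, without machine calculation, the two known applications to the isomorphism problem and to profinite rigidity.
\end{abstract}
\maketitle

\section{Introduction}

A Coxeter diagram $\Gamma$ defines an Artin group $A_\Gamma$, and killing the squares of the generators gives the Coxeter group $W_\Gamma$. We write $\Wb_\Gamma=W_\Gamma/Z(W_\Gamma)$. The diagram is \emph{spherical} if $W_\Gamma$ is finite, and \emph{affine} if each of its components defines an irreducible affine Coxeter group. Calligraphic letters denote both diagrams and their Artin groups. Thus $\A_{n-1}$ is the braid group on $n$ strands, and an affine diagram $\wt{\mathcal X}_n$ has $n+1$ vertices. The dihedral group of order $2n$ is $Dh_n$.

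Hughes, Ng, Ragosta, Scherich and Verberne \cite{HNRSV} recently proved four theorems about these groups. This paper reproves all four. The first extends a theorem of Paris \cite{Paris} on spherical diagrams.

\begin{thmx}\label{A}
Two diagrams, each spherical or affine, have isomorphic Artin groups if and only if the diagrams are isomorphic.
\end{thmx}

\subsection{Finite quotients}
Almost all of the work in \cite{HNRSV} goes into the next theorem, on which the other three depend. A finite non-abelian quotient $F$ of $G$ is \emph{the smallest} if every non-abelian quotient of order at most $|F|$ is isomorphic to $F$. Two epimorphisms $G\to F$ are \emph{equivalent} if they differ by an automorphism of $F$, that is, if they have the same kernel.

\begin{thmx}\label{B}
The smallest non-abelian quotients of the irreducible spherical Artin groups are:
\begin{enumerate}
\item $\Sym(n)$ for $\A_{n-1}$, $\B_n$ and $\D_n$ with $n\ge5$;
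\item $\Sym(3)$ for $\A_2$, $\A_3$, $\B_3$, $\B_4$, $\D_4$, $\F_4$, and for $\I_2(m)$ with $4\mid m$;
\item $Dh_p$ for $\I_2(m)$ with $4\nmid m$, where $p$ is the least odd prime dividing $m$;
\item $\Alt(5)$ for $\HH_3$;
\item $\Wb_\Gamma$ for $\Gamma=\HH_4,\E_6,\E_7,\E_8$.
\end{enumerate}
Up to equivalence there is exactly one epimorphism onto this quotient in cases (1), (3) and (5), and there are exactly two in case (4).
\end{thmx}

The braid group case is Kolay's theorem \cite{Kolay}. For the exceptional types, the proof in \cite{HNRSV} eliminates the finite simple groups of order up to $348{,}364{,}800$ using their classification, the ATLAS and MAGMA. Gavazzi, Haladjian and Paris \cite{GHP} found the same quotients independently, treating types $E$ and $H$ by case analysis and calculations in GAP. Both proofs take Kolay's theorem as input, whereas here it comes out of the argument for type $E$.

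\begin{thmx}\label{C}
The smallest non-abelian quotients of the irreducible affine Artin groups are:
\begin{enumerate}
\item $\Sym(n)$ for $\wt\A_{n-1}$, $\wt\B_n$, $\wt\CC_n$ and $\wt\D_n$ with $n\ge5$;
\item $\Wb_{\E_n}$ for $\wt\E_n$ with $n=6,7,8$;
\item $\Sym(3)$ for all other types.
\end{enumerate}
\end{thmx}

\subsection{Profinite rigidity}
The last theorem says that finite quotients determine the type.

\begin{thmx}\label{D}
Irreducible spherical Artin groups with isomorphic profinite completions are isomorphic.
\end{thmx}

A stronger version, in which one of the groups may be reducible, is proved in \cite{GHP}. Both earlier proofs use the cohomology of profinite groups. We need only Theorem~\ref{B} and homomorphisms to dihedral groups, Heisenberg groups, Coxeter groups and $\Alt(4)$.

\subsection{Proof strategy of Theorem~\ref{B}}
Consider type $A$ or $E$, of rank at least $4$. A non-abelian quotient $Q$ of least order has no non-trivial abelian normal subgroup. If the generators are involutions in $Q$, then $Q=\Wb_\Gamma$. If they are not, we make no attempt to identify $Q$, and show in two steps that it is too large.

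First, for a path $(a,b,c)$ in the diagram, $b^2ab^{-2}$ cannot commute with $c$, because that relation would produce an abelian normal subgroup. Second, we write $|Q|$ as a product of orbit sizes along a chain of centralisers. The failure of the relation makes these sizes more than double from one vertex to the next, and their product exceeds $|\Wb_\Gamma|$. Type $H_4$ needs only one centraliser.

Bounding quotients by the Orbit--Stabiliser Theorem is Kolay's method \cite{Kolay}. His orbit estimates are sharp for the Coxeter quotient. We set that quotient aside first, which allows much larger estimates. The relation in the first step defines the quotient of the braid group by commutators of transversal half-twists. Moishezon and Teicher showed that this quotient is an extension of $\Sym(n)$ with solvable kernel; see \cite{Teicher} and \cite[Lemma~3.1]{ADKY}. Proposition~\ref{relation} is a weak form of their result, proved directly so as to include type $E$.

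Lemmas~\ref{pair}--\ref{basic} are known; compare the collapsing sets of \cite{HNRSV} and the perfectness of commutator subgroups in \cite{Zinde}. Our treatment of $\B_n$, $\D_n$ and $\I_2(m)$ is essentially that of \cite{HNRSV,GHP}. The deductions of Theorems~\ref{C} and~\ref{A} follow \cite{HNRSV}, with Lemma~\ref{sym3} replacing a machine calculation.

\subsection{Paper outline}
Section~\ref{s:prelim} contains preliminaries, and Section~\ref{s:props} the two steps just described. Sections~\ref{s:classical}--\ref{s:E} go through the types, and Section~\ref{s:main} proves Theorems~\ref{B} and~\ref{C}. Theorems~\ref{A} and~\ref{D} are proved in Sections~\ref{s:iso} and~\ref{s:prof}.

\section{Preliminaries}\label{s:prelim}

We write ${}^gx=gxg^{-1}$ and $[g,x]=gxg^{-1}x^{-1}$. A vertex of $\Gamma$, the corresponding generator, and its image in a quotient are denoted by the same letter.

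\subsection{Artin relations}
The \emph{relation of length $m$} between $x$ and $y$ is $xyx\cdots=yxy\cdots$, with $m$ letters on each side. In $A_\Gamma$ it holds between the ends of an edge labelled $m$, the default label being $3$, and non-adjacent vertices commute. The relation of length $3$ gives
\begin{equation}\label{braid}
{}^{x}y={}^{y^{-1}}x,\qquad {}^{x^{-1}}y={}^{y}x,\qquad {}^{xy}x=y.
\end{equation}

\begin{lemma}\label{pair}
Let $x,y$ satisfy the relation of odd length $m$, and let $H=\langle x,y\rangle$.
\begin{enumerate}
\item Conjugation by $u=(xy)^{(m-1)/2}x$ swaps $x$ and $y$, and $u^2=(xy)^m$ is central in $H$.
\item If $x$ and $y$ commute, or satisfy the relations of both lengths $3$ and $5$, then $x=y$.
\item If $x\ne y$ and $m$ is prime, then $xy$ has order $m$ in $H/Z(H)$.
\item If $(xy)^m=x^k=1$, then $H$ is a quotient of $\Alt(4)$ when $m=k=3$, and of $\Alt(5)$ when $\{m,k\}=\{3,5\}$.
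\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate from the relation, and gives $x=y$ if $H$ is abelian. Cancelling $xyx=yxy$ from $xyxyx=yxyxy$ leaves $yx=xy$, which proves (2). If $xy$ is central then $x$ and $y$ commute, so (3) follows. For (4), put $w=(xy)^{(1-m)/2}$. Then $w^2=xy$ and $wu=x$, so $u$ and $w$ generate $H$, and $u^2=w^m=(wu)^k=1$. These are the standard presentations of $\Alt(4)$ and $\Alt(5)$.
\end{proof}

\begin{lemma}\label{collapse}
Suppose that $\Gamma$ has no triangles, and that the ends $x,y$ of an odd-labelled edge commute in a quotient $Q$ of $A_\Gamma$. Then $x$ is central in $Q$, and equals every generator joined to it by a path of odd-labelled edges.
\end{lemma}
\begin{proof}
We have $x=y$ in $Q$, and every generator commutes with $x$ or with $y$. So $x$ is central and equals all of its conjugates.
\end{proof}

\subsection{The shape of a smallest quotient}
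Call $\Gamma$ \emph{basic} if it appears in the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\Gamma&\A_n\ (n\ge4)&\HH_3&\HH_4&\E_6&\E_7&\E_8\\ \hline
\Wb_\Gamma&\Sym(n+1)&\Alt(5)&\Alt(5)\wr2&\mathrm{PSU}_4(2){:}2&\mathrm{Sp}_6(2)&\Omega_8^+(2){:}2\\
|\Wb_\Gamma|&(n+1)!&60&7200&51{,}840&1{,}451{,}520&348{,}364{,}800
\end{array}
\]
We use only the orders, and the classical fact that these groups are non-abelian while their proper quotients have order at most $2$; see \cite[\S\S2.11--2.13]{Humphreys} and \cite{Maxwell}. A basic diagram is a tree with odd labels, so all its generators are conjugate.

\begin{lemma}\label{basic}
Let $\Gamma$ be basic and let $Q$ be a non-abelian quotient of $A_\Gamma$.
\begin{enumerate}
\item Adjacent generators do not commute in $Q$, and distinct generators remain distinct in $Q$.
\item $Q$ is not solvable.
\end{enumerate}
\end{lemma}
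\begin{proof}
(1) The first claim follows from Lemma~\ref{collapse}. Let $x,y$ be distinct and non-adjacent. If $\Gamma\ne\HH_3$, some vertex is adjacent to exactly one of them. It commutes with exactly one of them in $Q$, so $x\ne y$. In $\HH_3$, if $x=y$ then the middle generator also equals $x$ by Lemma~\ref{pair}(2), contrary to the first claim.

(2) If $Q$ is solvable then $Q/Q''$ is non-abelian, so we may assume that $Q'$ is abelian. Take distinct non-adjacent generators $x,y$. Since all generators are conjugate, $Q=\langle x\rangle Q'$ and $xy^{-1}\in Q'$. So $xy^{-1}$ is central, as it commutes with $x$ and with $Q'$. By (1) the group $Q/\langle xy^{-1}\rangle$ is abelian, hence cyclic. But then $Q$ is abelian.
\end{proof}

\begin{defn}
For basic $\Gamma$, a finite quotient of $A_\Gamma$ is \emph{exotic} if it has no non-trivial abelian normal subgroup and the generators have order at least $3$ in it.
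\end{defn}

An exotic quotient is non-abelian with trivial centre. We apply Lemma~\ref{basic}(1) to it without further comment.

\begin{lemma}\label{reduce}
Let $\Gamma$ be basic, and suppose that every exotic quotient has order greater than $|\Wb_\Gamma|$. Then $\Wb_\Gamma$ is the smallest non-abelian quotient of $A_\Gamma$, and all epimorphisms onto it are equivalent.
\end{lemma}
\begin{proof}
Let $A_\Gamma\to Q$ be an epimorphism onto a non-abelian group of least order, so $|Q|\le|\Wb_\Gamma|$. All proper quotients of $Q$ are abelian and $Q$ is not solvable, so $Q$ has no non-trivial abelian normal subgroup. As $Q$ is not exotic, the generators are involutions. As $Z(Q)=1$, the map factors through $\Wb_\Gamma$. Finally $\Wb_\Gamma\to Q$ is injective because $Q$ is non-abelian.
\end{proof}

\section{Properties of Artin groups of types $A$ and $E$}\label{s:props}

In this section $\Gamma$ is $\A_n$ with $n\ge4$, or $\E_n$ with $n=6,7,8$, and $Q$ is an exotic quotient of $A_\Gamma$. Paths in $\Gamma$ have distinct vertices.

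\subsection{A forbidden relation}

\begin{prop}\label{relation}
If $(a,b,c)$ is a path in $\Gamma$, then ${}^{b^2}a$ does not commute with $c$ in $Q$.
\end{prop}
\begin{proof}
Conjugation by $abacba$ reverses the path $(a,b,c)$. If $(a,b,c,d)$ is a path, conjugation by $abcd$ takes $(a,b,c)$ to $(b,c,d)$. These moves connect any two paths with three vertices in $\Gamma$. So if the proposition fails for one path, it fails for all of them. Suppose that it does.

\smallskip\noindent
\emph{Step 1: for every path $(a,b,c)$, the element $a^2c^2$ commutes with $b$.}
Conjugating the commuting pair by $b^{-1}$ shows that ${}^ba={}^{a^{-1}}b$ commutes with ${}^{b^{-1}}c={}^cb$. Put $g=ac$ and $b_i={}^{g^i}b$. Conjugating further by $a$ shows that $b_0$ commutes with $b_1$. The Artin relations give $gbgb=abacba=bgbg$, which reads $b_1b_2g^2=b_0b_1g^2$. Hence $b_2=b_0$.

\smallskip\noindent
\emph{Step 2: the squares of the generators commute.}
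For an edge $\{x,y\}$, let $K_{xy}=K_{yx}$ be the subgroup generated by all $[x^{2i},y^{2j}]$ with $i,j\in\mathbb Z$. For a path $(a,b,c)$, Step~1 gives $[a^{2i},b^{2j}]=[c^{-2i},b^{2j}]$, so $K_{ab}=K_{bc}$. Thus all edges give the same subgroup $K$. The element $xyx$ swaps the ends of the edge $\{x,y\}$, so it normalises $K$. Therefore, if a generator centralises $K$, so do its neighbours. There is a path $(a,b,c,d)$, and $d$ centralises $K=K_{ab}$. So $K\le Z(Q)=1$.

\smallskip\noindent
\emph{Step 3: the squares lie in an abelian normal subgroup.}
For an edge $\{x,y\}$, Step~2 and \eqref{braid} give ${}^x(y^2)={}^{x^{-1}}(y^2)={}^y(x^2)$. Call this element $p_{xy}=p_{yx}$. Let $N$ be generated by all the $p_{xy}$ and the squares of all generators.

Let $z$ be a generator and $\{x,y\}$ an edge, named so that $z$ is not adjacent to $x$ (possibly $z=x$). Then $z^2$ commutes with $x$ and with $y^2$, hence with $p_{xy}$. So $z^2\in Z(N)$.

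Conjugation by $z$ sends the square of a generator $v$ to $v^2$ or to $p_{vz}$. It sends $p_{xy}$ to $y^2$ if $z=x$, and fixes $p_{xy}$ if $z$ is adjacent to neither $x$ nor $y$. In the remaining case $(x,y,z)$ is a path, and Step~1 and \eqref{braid} give
\[
x^2z^2={}^{zy}(x^2z^2)=({}^zp_{xy})\,y^2 .
\]
Thus ${}^zN\le N$ for every generator $z$, and $N$ is normal since it is finite.

\smallskip
Now $Z(N)$ is an abelian normal subgroup of $Q$ containing $z^2\ne1$, a contradiction.
\end{proof}

\subsection{A chain of centralisers}
Let $(s_1,\dots,s_\ell)$ be a longest path in $\Gamma$. For $\A_n$ we have $\ell=n$. For $\E_n$ we have $\ell=n-1$, and we number the path so that the remaining vertex $t$ is adjacent to $s_3$. Let $C_i$ be the centraliser in $Q$ of $\{s_{i+1},\dots,s_\ell\}$, so that
\[
C_0\le C_1\le\dots\le C_\ell=Q.
\]
Let $Y_i$ be the orbit of $s_i$ under conjugation by $C_i$. The stabiliser of $s_i$ in $C_i$ is $C_{i-1}$, so
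\begin{equation}\label{chain}
|C_i|=|Y_i|\,|C_{i-1}|.
\end{equation}
For $2\le i<\ell$, let $U_i$ be the set of $C_{i-1}$-conjugates of the neighbours of $s_i$ other than $s_{i+1}$. So $U_i=Y_{i-1}$, except that in type $E$ the set $U_3$ also contains the $C_2$-conjugates of $t$.

\begin{lemma}\label{double}
For $2\le i<\ell$ the sets $\{s_i\}$, ${}^{s_i}U_i$ and ${}^{s_i^{-1}}U_i$ are disjoint subsets of $Y_i$. Hence
\[
|Y_i|\ge2|U_i|+1.
\]
\end{lemma}
\begin{proof}
Write $b=s_i$ and $c=s_{i+1}$, and let $u\in U_i$. Then $u\in C_i$, and the triple $(u,b,c)$ is conjugate to a path in $\Gamma$. By \eqref{braid} we have ${}^{b^{\pm1}}u={}^{u^{\mp1}}b\in Y_i$. Since $u$ commutes with $c$ and $b$ does not, ${}^{b^{\pm1}}u\ne b$. If ${}^bu={}^{b^{-1}}u'$ with $u'\in U_i$, then ${}^{b^2}u=u'$ commutes with $c$, contrary to Proposition~\ref{relation}.
\end{proof}

\begin{lemma}\label{top}
We have $|Y_\ell|\ge 1+|U_2|+\dots+|U_{\ell-1}|+|Y_{\ell-1}|$.
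\end{lemma}
\begin{proof}
Put $U_\ell=Y_{\ell-1}$. The set $Y_\ell$ is the conjugacy class of the generators, so it contains $s_\ell$ and $U_2,\dots,U_\ell$. An element of $U_i$ fails to commute with $s_i$ but commutes with $s_j$ for all $j>i$. So the sets $U_i$ are disjoint. None of them contains $s_\ell$, because $C_{i-1}$ fixes $s_\ell$ and $U_i$ consists of $C_{i-1}$-conjugates of other generators.
\end{proof}

\section{Smallest quotients of non-exceptional Artin groups}\label{s:classical}

\subsection{The groups $\A_n$, $\B_n$ and $\D_n$}

\begin{thm}\label{typeA}
For $n\ge4$, every exotic quotient $Q$ of $\A_n$ satisfies
\[
|Q|\ \ge\ (2^n-n)\prod_{i=1}^{n-1}(2^i-1)\ >\ (n+1)!.
\]
\end{thm}
\begin{proof}
Starting from $|Y_1|\ge1$, Lemma~\ref{double} gives $|Y_i|\ge2^i-1$ for $i<n$. Lemma~\ref{top} then gives $|Y_n|\ge2^n-n$, and the first inequality follows from \eqref{chain}. The second holds because $2^i-1\ge i+1$ for $i\ge2$, and $2^n-n>2(n+1)$.
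\end{proof}

By Lemma~\ref{reduce}, this proves Theorem~\ref{B}(1) for the braid groups.

We obtain $\B_n$ and $\D_n$ from the path $\A_{n-1}=(s_1,\dots,s_{n-1})$ by adding a vertex $t$. In $\B_n$ it is joined to $s_1$ with label $4$, and in $\D_n$ it is joined to $s_2$ with label $3$.

\begin{thm}\label{typeBD}
For $n\ge5$, the smallest non-abelian quotient of $\B_n$ and of $\D_n$ is $\Sym(n)$, and the epimorphism is unique up to equivalence.
\end{thm}
\begin{proof}
Let $Q$ be a non-abelian quotient with $|Q|\le n!$. By Lemma~\ref{collapse} the subgroup $\langle s_1,\dots,s_{n-1}\rangle$ is non-abelian. By the braid group case we may identify $Q$ with $\Sym(n)$ so that $s_i=(i\ \,i+1)$. In type $B$, the element $t$ centralises $\Sym\{2,\dots,n\}$, so $t=1$. In type $D$, it is a transposition centralising $\Sym\{3,\dots,n\}$, so $t=(1\ 2)$. Both assignments do define epimorphisms.
\end{proof}

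\subsection{The groups $\I_2(m)$}

\begin{thm}\label{typeI}
Let $m\ge3$ with $4\nmid m$, and let $p$ be the least odd prime dividing $m$. The smallest non-abelian quotient of $\I_2(m)=\langle x,y\rangle$ is $Dh_p$, and the epimorphism is unique up to equivalence.
\end{thm}
\begin{proof}
The Coxeter group $Dh_m$ maps onto $Dh_p$. Let $m_0\in\{m,m/2\}$ be the odd part of $m$. In a finite non-abelian quotient $Q$, the element $(xy)^{m_0}$ is central and $xy$ is not. So $\langle xy\rangle$ is a proper subgroup of order at least $p$, and $|Q|\ge2p$. If equality holds then $Q\cong Dh_p$, with $xy$ a non-trivial rotation and $x$ a reflection. The automorphisms of $Dh_p$ permute such pairs transitively.
\end{proof}

\section{The Artin groups $\HH_3$ and $\HH_4$}\label{s:H}

We write these diagrams as paths $(a,b,c)$ and $(a,b,c,d)$, with label $5$ on the edge $\{a,b\}$.

\begin{thm}\label{H3}
The smallest non-abelian quotient of $\HH_3$ is $\Alt(5)$, and there are exactly two epimorphisms onto it up to equivalence.
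\end{thm}
\begin{proof}
The only non-solvable group of order at most $60$ is $\Alt(5)\cong\Wb_{\HH_3}$, so Lemma~\ref{basic} gives the first claim. The epimorphisms sending the generators to involutions factor through $\Wb_{\HH_3}$ and form one class.

Suppose instead that the generators have order $k\in\{3,5\}$. The only conjugates of $c$ in $\Alt(5)$ that commute with $c$ are $c^{\pm1}$. So $a=c^{-1}$, the elements $b,c$ generate, and the central element $(bc)^3$ is trivial. Thus $\langle b,c\mid bcb=cbc,\ (bc)^3=b^k=1\rangle$ maps onto $\Alt(5)$. By Lemma~\ref{pair}(4), $k=5$ and this map is an isomorphism. So there is at most one further class. It is realised in $\mathrm{PSL}_2(5)\cong\Alt(5)$ by
\[
b=\begin{pmatrix}1&0\\-1&1\end{pmatrix},\qquad c=a^{-1}=\begin{pmatrix}1&1\\0&1\end{pmatrix},
\]
for which $bcb=cbc=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $ababa=babab=\left(\begin{smallmatrix}0&2\\2&0\end{smallmatrix}\right)$.
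\end{proof}

\begin{thm}\label{H4}
Every exotic quotient $Q$ of $\HH_4$ has order greater than $7200$.
\end{thm}
\begin{proof}
Let $X$ be the conjugacy class of the generators and $k\ge3$ their order. Let $q$ be the order of $R=C_Q(d)/\langle d\rangle\cong C_Q(a)/\langle a\rangle$, so that $|Q|=kq|X|$. A power of $d$ commuting with $c$ is central, hence trivial. The same holds for a power of $a$ commuting with $b$.

Let $Y$ be the orbit of $c$ under conjugation by $C_Q(d)$. By the last remark, $\langle d\rangle$ acts freely on $Y$. The group $R$ permutes the $\langle d\rangle$-orbits in $Y$. The generator $a$ commutes with every element of the $\langle d\rangle$-orbit of $c$, but not with ${}^bc={}^{c^{-1}}b$. So $a$ fixes this orbit and $b$ moves it. By Lemma~\ref{pair}(3), $ab$ induces a permutation of order divisible by $5$. Hence $|Y|\ge5k$ and $5\mid q$. The same argument with $(a,b,c,d)$ reversed shows that the $C_Q(a)$-orbit of $b$ has at least $3k$ elements, and that $3\mid q$.

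Since $a$ is conjugate to $d$, the set $X\setminus\{d\}$ contains at least $5k$ elements satisfying the relation of length $3$ with $d$, and at least $3k$ satisfying that of length $5$. By Lemma~\ref{pair}(2) these two sets are disjoint from each other and from $C_Q(d)$. So
\[
|X|\ge8k+|X\cap C_Q(d)|.
\]
The images of $a$ and $b$ in $R$ are distinct, so they do not commute. They are conjugate and have order $k$, since an element of $\langle a\rangle\cap\langle d\rangle$ commutes with $b$. Thus $q$ is a multiple of $15$ and of $k$, and $q\ge30$ because groups of order $15$ are abelian.
\begin{itemize}
\item If $k\ge6$, then $|Q|\ge6\cdot30\cdot48=8640$.
\item If $k=5$, then $q\ne30$, as a group of order $30$ has only one subgroup of order $5$. So $|Q|\ge5\cdot45\cdot40=9000$.
\item If $k=4$, then $|Q|\ge4\cdot60\cdot32=7680$.
\item If $k=3$, then $H=\langle a,b\rangle\le C_Q(d)$ has $H/Z(H)\cong\Alt(5)$ by Lemma~\ref{pair}(3) and (4), and $a$ maps to a $3$-cycle. So $q\ge60$, and $a$ has at least $20$ conjugates in $H$. Hence $|Q|\ge3\cdot60\cdot44=7920$.\qedhere
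\end{itemize}
\end{proof}

\section{The Artin groups $\E_6$, $\E_7$ and $\E_8$}\label{s:E}

\begin{thm}\label{typeE}
For $n=6,7,8$, every exotic quotient $Q$ of $\E_n$ has order greater than $|\Wb_{\E_n}|$.
\end{thm}
\begin{proof}
We use the notation of Section~\ref{s:props}, with $\ell=n-1$. Since $s_1\in U_2$, Lemma~\ref{double} and \eqref{braid} show that $s_2$, ${}^{s_1}s_2$ and ${}^{s_1^{-1}}s_2$ are distinct elements of $Y_2$. None of them commutes with $s_1$, whereas $t$ does. So $|U_3|\ge4$. Lemma~\ref{double} now gives
\[
|Y_3|\ge9,\qquad|Y_4|\ge19,\qquad|Y_5|\ge39,\qquad|Y_6|\ge79,
\]
each valid when its index is less than $\ell$. By Lemma~\ref{top}, $|Y_\ell|$ is at least $1+1+4+9+19=34$ for $n=6$, at least $34+39=73$ for $n=7$, and at least $73+79=152$ for $n=8$.

The group $C_2$ contains $s_1$, so $|C_2|\ge3$. For $n=6,8$ the vertices $t,s_2,\dots,s_\ell$ span a diagram $\D_\ell$ with $\ell$ odd. Conjugation by its Garside element swaps $t$ and $s_2$ and fixes $s_3,\dots,s_\ell$ \cite[\S7]{BS}. In these two cases $U_3$ is therefore a single $C_2$-orbit. The stabiliser of $t$ contains $s_1$, so $|C_2|\ge4\cdot3=12$.

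By \eqref{chain} we have $|Q|=|C_2|\,|Y_3|\cdots|Y_\ell|$, which is at least
\[
\begin{array}{lrcrcr}
n=6:&12\cdot9\cdot19\cdot34&=&69{,}768&>&51{,}840,\\
n=7:&3\cdot9\cdot19\cdot39\cdot73&=&1{,}460{,}511&>&1{,}451{,}520,\\
n=8:&12\cdot9\cdot19\cdot39\cdot79\cdot152&=&960{,}976{,}224&>&348{,}364{,}800.
\end{array}
\]
The last column is $|\Wb_{\E_n}|$.
\end{proof}

\section{Spherical and affine Artin groups}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{B}]
Lemma~\ref{reduce} with Theorems~\ref{typeA}, \ref{H4} and~\ref{typeE} gives (5) and the braid group case of (1). The rest of (1) is Theorem~\ref{typeBD}, part (3) is Theorem~\ref{typeI}, and part (4) is Theorem~\ref{H3}.

For (2) we need only an epimorphism onto $\Sym(3)$, the smallest non-abelian group. For a tree with all labels $3$, send the two classes of its bipartition to $(1\ 2)$ and $(2\ 3)$. For $\B_3$, $\B_4$ and $\F_4$, first kill the generators on one side of the edge labelled $4$, leaving such a tree with at least two vertices. For $\I_2(m)$ with $4\mid m$, send $x$ to a $3$-cycle and $y$ to a transposition, so that $(xy)^2=(yx)^2=1$.
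\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
An irreducible affine Coxeter group maps onto the corresponding finite Weyl group \cite[\S4.2]{Humphreys}. The Weyl group maps onto the stated quotient, by the maps given above, in all types but $\wt\A_1$ and $\wt\CC_2$. The group $\wt\A_1$ is free of rank $2$, and $\wt\CC_2$ maps onto $\I_2(4)$ by killing an end vertex. So all the stated quotients exist, which proves (3).

In case (1) take a subdiagram $\A_{n-1}$, and in case (2) a subdiagram $\E_n$. Suppose that its generators commute in a quotient $Q$. By Lemma~\ref{collapse}, $Q$ is generated by a central element and by the leaves on edges labelled $4$. These leaves commute, so $Q$ is abelian. Thus every non-abelian quotient contains a non-abelian quotient of $\A_{n-1}$ or $\E_n$, and Theorem~\ref{B} applies.
\end{proof}

\section{The isomorphism problem for affine Artin groups}\label{s:iso}

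\begin{lemma}\label{sym3}
Up to equivalence, each of $\B_3$, $\B_4$ and $\wt\B_4$ has exactly one epimorphism onto $\Sym(3)$, while each of $\F_4$ and $\wt\F_4$ has at least two.
\end{lemma}
\begin{proof}
In $\F_4$ and $\wt\F_4$ we may kill either side of the edge labelled $4$, and the two kernels differ. Each of the other diagrams consists of a tree $T$ with all labels $3$ and a leaf $t$, joined to some $u\in T$ with label $4$. Consider an epimorphism onto $\Sym(3)$. By Lemma~\ref{collapse}, adjacent vertices of $T$ map to non-commuting conjugate elements, that is, to distinct transpositions. Commuting transpositions are equal, so on $T$ the map is given by the bipartition. If $v\in T$ is adjacent to $u$, then $t$ commutes with $v$, so $t\in\{1,v\}$. As $(uv)^2\ne(vu)^2$, we get $t=1$.
\end{proof}

As in \cite{HNRSV}, Theorem~\ref{A} also needs some published facts about the infinite groups themselves.
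\begin{enumerate}
\item[(a)] A non-trivial spherical Artin group has non-trivial centre \cite{BS}. Spherical diagrams with isomorphic Artin groups are isomorphic \cite{Paris}.
\item[(b)] An irreducible affine Artin group is torsion-free with trivial centre \cite{MS}. It is acylindrically hyperbolic \cite{Calvez}, so it is not a direct product of two infinite groups \cite[Corollary~7.2]{Osin}. Hence it is directly indecomposable.
\item[(c)] The group $\wt{\mathcal X}_n$ has cohomological dimension $n$. Indeed, its $n$-dimensional Salvetti complex is aspherical \cite{PS}, and it contains a spherical Artin group of rank $n$ \cite{vdL}, which has cohomological dimension $n$ \cite[Proposition~3.1]{Paris}.
\end{enumerate}
Recall also that the first Betti number $b_1(A_\Gamma)$ is the number of components left when only the odd-labelled edges of $\Gamma$ are kept.

\begin{proof}[Proof of Theorem~\ref{A}]
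Isomorphic diagrams give isomorphic groups. For the converse, (a) and (b) let us assume that both diagrams are affine. Their components give two decompositions $\prod G_i=\prod H_j$ of one centreless group into indecomposable factors. Each $G_i$ is the centraliser of the product of the other $G_{i'}$. Centralisers in a direct product split along the factors, so $G_i=\prod_j(G_i\cap H_j)$. Thus each $G_i$ lies in some $H_j$, and by symmetry the two decompositions have the same factors. We may therefore assume that both diagrams are connected.

By (c) they have the same index $n$, and we may assume $n\ge2$. For fixed $n$, only $\wt\CC_n$ has $b_1=3$. The types with $b_1=1$ are $\wt\A_n$, $\wt\D_n$ and $\wt\E_n$, whose smallest non-abelian quotients have different orders by Theorem~\ref{C}. The types with $b_1=2$ are $\wt\GG_2$, $\wt\F_4$ and $\wt\B_n$ with $n\ge3$. Among these only $\wt\B_4$ and $\wt\F_4$ share an index, and Lemma~\ref{sym3} separates them.
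\end{proof}

\section{Profinite rigidity}\label{s:prof}

The profinite completion of a finitely generated group $G$ determines $b_1(G)$, and the number $e(G,F)$ of epimorphisms onto each finite group $F$ \cite[\S\S3--4]{Reid}. If $G$ maps onto $H$ and some epimorphism $G\to F$ does not factor through this map, then $e(G,F)>e(H,F)$. Such counts, and dihedral quotients, are also used in \cite{GHP}. The Heisenberg groups below take the place of the cup products in \cite{HNRSV}.

\begin{proof}[Proof of Theorem~\ref{D}]
Only $\A_1$ has no finite non-abelian quotient, so we set it aside.

\smallskip\noindent\emph{The case $b_1=1$.}
By Theorem~\ref{B} it remains to separate $\D_n$ from $\A_{n-1}$, and to separate $\A_3$, $\D_4$ and the groups $\I_2(m)$ with $m$ odd, where $\I_2(3)=\A_2$. Identifying two leaves gives epimorphisms $\D_n\to\A_{n-1}$ and $\A_3\to\A_2$, and hence $\D_4\to\A_2$. In each case the Coxeter quotient of the source does not factor through the target, so these pairs are separated.

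Now let $k\ge3$ be odd. An epimorphism onto $Dh_k$ sends the generators, which are conjugate, to reflections. Commuting reflections of $Dh_k$ are equal, and two reflections satisfy the relation of length $m$ exactly when their product has order dividing $m$. So $\I_2(m)$ maps onto $Dh_k$ if and only if $k\mid m$, while $\A_3$ and $\D_4$ do so only for $k=3$. This separates the remaining pairs.

\smallskip\noindent\emph{The case $b_1=2$.}
The types are $\I_2(2m)$ with $m\ge2$, $\B_n$ with $n\ge3$, and $\F_4$. For $k\ge2$ let $N_k$ be the Heisenberg group over $\mathbb Z/k$. In $N_k$ the relation of length $2m$ reads $[x,y]^m=1$, and the commutator of any generating pair has order $k$. So $\I_2(2m)$ maps onto $N_k$ if and only if $k\mid m$. Conjugate elements of $N_k$ commute, so by Lemma~\ref{collapse} every image of $\B_n$ or $\F_4$ in $N_k$ is abelian. This separates each $\I_2(2m)$ from all other types. Theorem~\ref{B} and Lemma~\ref{sym3} then leave only the pair $\B_3$, $\B_4$.

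Both groups map onto $\A_2$, by setting $t=1$ and, in $\B_4$, also $s_1=s_3$. Under an epimorphism $\B_4\to\Alt(4)$, adjacent $s_i$ do not commute by Lemma~\ref{collapse}, so the $s_i$ are conjugate $3$-cycles. Commuting conjugate $3$-cycles of $\Alt(4)$ are equal, so $s_1=s_3$. Then $t$ is central, hence trivial. Thus $e(\B_4,\Alt(4))=e(\A_2,\Alt(4))$.

For $\B_3$, take distinct conjugate $3$-cycles $s_1,s_2\in\Alt(4)$ and put $t=s_2^{-1}$. The elements $s_1s_2s_1$ and $s_2s_1s_2$ lie in the Klein four-group and have product $(s_1s_2)^3=1$, so they are equal. Also $ts_1$ and $s_1t$ lie in the Klein four-group, so $(ts_1)^2=(s_1t)^2$. This defines an epimorphism with $t\ne1$, and therefore $e(\B_3,\Alt(4))>e(\A_2,\Alt(4))$.
\end{proof}

\end{document}
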